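# A Short Proof of the Heegard-Berger Theorem with Common Reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Heegard-Berger (HB) problem, one message describes a source to two decoders that hold different side information. The Common Reconstruction (CR) constraint asks that the encoder also know what each decoder will output. Ahmadi, Tandon, Simeone and Poor determined the rate-distortion function of this problem for stochastically degraded side information. This paper gives a short, self-contained proof of their theorem. The converse is one chain-rule inequality followed by a limit, and does not use Fano's inequality. For achievability, we take a lossless code for the two reconstructions and discard most of its messages at random. This requires no superposition codebook, Markov lemma or distribution approximation. The same proof covers a per-symbol CR constraint and any number of decoders.

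## I. Introduction

In video coding and sensor networks, a receiver often holds data that is correlated with the source being compressed. The reference model has a memoryless source $X^n$ and side information $Y^n$ seen only by the decoder. Slepian and Wolf [1] showed that the least rate for lossless recovery is $H(X|Y)$. Wyner and Ziv [2] showed that the least rate for distortion $D$ is

$$R^{WZ}_{X|Y}(D)=\min I(X;U|Y), \tag{1}$$

where $p(u|x)$ and an estimator $\hat x(u,y)$ are chosen subject to $\mathrm E[d(X,\hat x(U,Y))]\le D$.

### A. The Heegard-Berger Problem

Heegard and Berger [3] and Kaspi [4] studied a single message that serves two decoders. For degraded side information, the optimal scheme of [3] has two layers, each of which quantizes and then bins. The textbook analysis of such schemes rests on the covering, packing and conditional typicality (Markov) lemmas [5].

Later methods replace these lemmas with other tools. Yassaee, Aref and Gohari [6] use stochastic likelihood coders. Li and Anantharam [7] obtain a very short proof of Wyner-Ziv achievability from their Poisson matching lemma, which can be applied one layer at a time.

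Closest to our argument are the output statistics of random binning [8] and the hashing constructions of Muramatsu and Miyake [9], [10]. These start from a Slepian-Wolf code and convert it into the desired code. The conversion needs a second estimate, showing that certain hash values are nearly uniform.

### B. Common Reconstruction Constraint

The estimate in (1) depends on $Y$, so the encoder generally does not know it. Steinberg [11] introduced the CR constraint to exclude this, and proved that the rate becomes

$$R^{CR}_{X|Y}(D)=\min I(X;\hat X|Y), \tag{2}$$

where $p(\hat x|x)$ is chosen subject to $\mathrm E[d(X,\hat X)]\le D$. Lapidoth, Malär and Wigger [12] allowed the agreement to be approximate.

The main theorem of Ahmadi, Tandon, Simeone and Poor [13, Proposition 1] extends (2) to the HB problem with degraded side information. Their converse splits the entropy of the message into two terms. In each term, Fano's inequality exchanges the decoders' output blocks for the encoder's copies, and the final step is referred to [11]. Their achievability is obtained from [3]. Variants in which the decoders must agree with each other are studied in [14], [15].

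### C. Main Contributions

We reprove [13, Proposition 1] under its original hypotheses, without invoking any coding theorem.

- For the converse, we use an inequality that holds for every code, with or without CR. The CR constraint enters once, after the problem has been reduced to a single letter. Neither Fano's inequality nor convexity or continuity of the rate-distortion function is needed (Sec. II and Appendix A).
- For achievability, we follow [8]–[10] in starting from a lossless code, but dispense with their second estimate. Decodability itself forces the encoder's candidate reconstructions to have distinct labels, and counting these labels finishes the proof for both layers at once (Sec. II and Appendix B).
- We show that the same two arguments apply to any number of decoders (Sec. III).

*Notation:* Logarithms are to base 2, $[1,m]$ is the set of integers between $1$ and $m$, and $x^n=(x_1,\dots,x_n)$. We abbreviate probability mass function to pmf, and write $U-V-W$ for a Markov chain.

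## II. Heegard-Berger Problem with Common Reconstruction

Sec. II-A recalls the model of [13]. Sec. II-B states the theorem and derives the two expressions for the rate on which the proof rests.

### A. System Model

The triples $(X_i,Y_{1i},Y_{2i})$, $i\in[1,n]$, are i.i.d. with pmf $p(x,y_1,y_2)$. Decoder $j\in\{1,2\}$ observes $Y_j^n$ and has a distortion metric $d_j:\mathcal X\times\hat{\mathcal X}_j\to[0,D_{max}]$, with $D_{max}<\infty$. We write $d_j^n$ for its average over a block. All alphabets are finite, as in the proof in [13]. Source letters of probability zero are deleted.

**Definition 1.** An $(n,R,D_1,D_2,\epsilon)$ code is specified by a message $J=g(X^n)\in[1,2^{nR}]$, decoder outputs $\hat X_j^n=h_j(J,Y_j^n)$, and encoder copies $\psi_j(X^n)\in\hat{\mathcal X}_j^n$. The functions $g,h_j,\psi_j$ are deterministic and satisfy, for $j=1,2$,

$$\mathrm E[d_j^n(X^n,\hat X_j^n)]\le D_j, \tag{3}$$

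$$\Pr[\psi_j(X^n)\ne\hat X_j^n]\le\epsilon. \tag{4}$$

A rate $R$ is achievable if, for every $\epsilon>0$, an $(n,R,D_1+\epsilon,D_2+\epsilon,\epsilon)$ code exists for all large $n$. The infimum of the achievable rates is denoted by $R^{CR}_{HB}(D_1,D_2)$. An infimum or minimum over the empty set is $+\infty$.

### B. Rate-Distortion Function

We call $Y_1$ stochastically degraded with respect to $Y_2$ if, for some channel $\tilde p(y_1|y_2)$,

$$p(x,y_1)=\sum_{y_2}p(x,y_2)\,\tilde p(y_1|y_2). \tag{5}$$

**Proposition 1** (Ahmadi, Tandon, Simeone and Poor [13])**.** *Under (5),*

$$R^{CR}_{HB}(D_1,D_2)=\min\ \big[I(X;\hat X_1|Y_1)+I(X;\hat X_2|Y_2,\hat X_1)\big], \tag{6}$$

*where the minimum is over the joint pmfs*

$$p(x,y_1,y_2)\,p(\hat x_1,\hat x_2|x) \tag{7}$$

*that satisfy*

$$\mathrm E[d_j(X,\hat X_j)]\le D_j,\qquad j=1,2. \tag{8}$$

Both sides of (6) depend on the source only through $p(x,y_1)$ and $p(x,y_2)$. As in [13], we may therefore take $p(x,y_1,y_2)=p(x,y_2)\tilde p(y_1|y_2)$. Every pmf (7) then satisfies $(\hat X_1,\hat X_2)-X-Y_2-Y_1$.

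Let $F$ be the sum in brackets in (6). Its two terms equal $H(\hat X_1|Y_1)-H(\hat X_1|X)$ and $H(\hat X_2|Y_2,\hat X_1)-H(\hat X_2|X,\hat X_1)$, so

$$F=H(\hat X_1|Y_1)+H(\hat X_2|Y_2,\hat X_1)-H(\hat X_1,\hat X_2|X). \tag{9}$$

Now expand $H(\hat X_1,Y_2,\hat X_2,X|Y_1)$ twice, once beginning with $(X,Y_2)$ and once in the order written. By the Markov chain,

$$
\begin{aligned}
H(X,Y_2|Y_1)+H(\hat X_1,\hat X_2|X)={}&H(\hat X_1|Y_1)+H(Y_2|Y_1,\hat X_1)\\
&+H(\hat X_2|Y_2,\hat X_1)+H(X|Y_2,\hat X_1,\hat X_2).
\end{aligned}
$$

Comparing with (9) gives

$$F=H(X,Y_2|Y_1)-H(Y_2|Y_1,\hat X_1)-H(X|Y_2,\hat X_1,\hat X_2). \tag{10}$$

This is the identity of [13, Remark 1] written in entropies.

The converse, proved in Appendix A, uses (10). Consider an observer who knows $Y_1^n$ and is told $J$, then $Y_2^n$, then $X^n$. The observer can compute $\hat X_1^n$ before being told $Y_2^n$, and $\hat X_2^n$ before being told $X^n$. The two subtracted terms in (10) thus bound the information in the last two disclosures, and $J$ must supply the rest.

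Achievability, proved in Appendix B, uses (9). The first two terms are a rate at which the reconstructions can be delivered losslessly. The encoder, however, has about $2^{nH(\hat X_1,\hat X_2|X)}$ acceptable pairs of reconstructions, and it needs only one. The message set can therefore be shrunk by that factor.

*Remark 1.* The converse uses (4) only through the weaker condition

$$\frac1n\sum_{i=1}^n\Pr[\psi_{ji}(X^n)\ne\hat X_{ji}]\le\epsilon, \tag{11}$$

where $\psi_{ji}$ is the $i$th letter of $\psi_j$. Hence (6) also holds with (11) in place of (4). This is stated in [13, Sec. V] as a consequence of a more general theorem with auxiliary variables. The one-decoder case is proved in [12].

*Remark 2.* In Appendix B, Step 1 is Cover's random binning argument [16], and Step 3 is random covering in the manner of Shannon [17]. Recovering rate from the encoder's freedom of choice is also the idea of bits-back coding [18]. Our simplification is Step 2, which joins these two classical arguments directly.

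## III. Heegard-Berger Problem with Many Decoders

Extend Definition 1 to decoders $j\in[1,K]$, all of which receive the same message. Write $\hat X_{<j}=(\hat X_1,\dots,\hat X_{j-1})$ and $\hat X_{\le j}=(\hat X_1,\dots,\hat X_j)$.

**Proposition 2.** *Suppose that $Y_j$ is stochastically degraded with respect to $Y_{j+1}$ for every $j<K$. Under either (4) or (11), the rate-distortion function is*

$$\min\ \sum_{j=1}^K I(X;\hat X_j|Y_j,\hat X_{<j}), \tag{12}$$

*where the minimum is over the pmfs $p(x,y_1,\dots,y_K)\,p(\hat x_1,\dots,\hat x_K|x)$ with $\mathrm E[d_j(X,\hat X_j)]\le D_j$ for all $j$.*

This is the CR counterpart of [3, Theorem 3]. It is proved in Appendix C.

## IV. Concluding Remarks

Under the CR constraint, the reconstructions are data that the encoder chooses and must deliver exactly. This is why a lossless code is enough for achievability, and why the converse can work directly with the decoders' outputs. Degradedness is used only in identity (10) and in letting Decoder 2 read the first layer. The cooperative, cascade and general constrained-reconstruction results of [13] are not treated here.

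## Appendix A: Proof of the Converse for Proposition 1

For an arbitrary pmf $q$ on $\mathcal X\times\mathcal Y_1\times\mathcal Y_2\times\hat{\mathcal X}_1\times\hat{\mathcal X}_2$, let $\Phi(q)$ be the right-hand side of (10). The function $\Phi$ is continuous, and it equals $F$ on pmfs of the form (7).

Let $R$ be achievable, and take an $(n,R,D_1+\epsilon,D_2+\epsilon,\epsilon)$ code. Let $Q$ be uniform on $[1,n]$ and independent of everything else. Then

$$
\begin{aligned}
nH(X,Y_2|Y_1)&\overset{(a)}{=}H(J|Y_1^n)+H(Y_2^n|J,Y_1^n)+H(X^n|J,Y_1^n,Y_2^n)\\
&\overset{(b)}{\le}nR+\sum_{i=1}^n\big[H(Y_{2i}|Y_{1i},\hat X_{1i})+H(X_i|Y_{2i},\hat X_{1i},\hat X_{2i})\big]\\
&\overset{(c)}{\le}n\big[R+H(Y_{2Q}|Y_{1Q},\hat X_{1Q})+H(X_Q|Y_{2Q},\hat X_{1Q},\hat X_{2Q})\big].
\end{aligned}\tag{13}
$$

Here (a) is the chain rule, since $J$ is a function of $X^n$. Step (b) is subadditivity, together with the fact that $\hat X_{ji}$ is a function of $(J,Y_j^n)$. Step (c) drops the conditioning on $Q$. Thus $R\ge\Phi(q_\epsilon)$, where $q_\epsilon$ is the pmf of $(X_Q,Y_{1Q},Y_{2Q},\hat X_{1Q},\hat X_{2Q})$.

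Let $q'_\epsilon$ be the pmf of the same tuple with each $\hat X_{jQ}$ replaced by $\psi_{jQ}(X^n)$. Given $(X^n,Q)$, these replacements are fixed and $(Y_{1Q},Y_{2Q})$ has pmf $p(y_1,y_2|X_Q)$. Hence $q'_\epsilon$ has the form (7). By (4), or just (11), the two tuples differ with probability at most $2\epsilon$. So $q_\epsilon$ and $q'_\epsilon$ differ by at most $2\epsilon$ in each entry.

The pmfs (7) form a compact set. Along some sequence $\epsilon\to0$, therefore, $q'_\epsilon$ and $q_\epsilon$ converge to a common limit $q$ of the form (7). The expected distortions under $q_\epsilon$ are at most $D_j+\epsilon$, so $q$ satisfies (8). By continuity $R\ge\Phi(q)$, and $\Phi(q)$ is at least the minimum in (6). ∎

## Appendix B: Proof of Achievability for Proposition 1

Fix a pmf (7) satisfying (8), a rate $R>F$, and $\eta\in(0,1/2)$. Set $\delta=(R-F)/6$. To distinguish the variables $(\hat X_1,\hat X_2)$ of (7) from the decoders' outputs, call them $(A,B)$. Let $(X^n,Y_1^n,Y_2^n,A^n,B^n)$ be i.i.d. according to (7). A pair $w=(a^n,b^n)$ is called a *word*, and $W=(A^n,B^n)$. All limits are as $n\to\infty$.

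*Step 1: A lossless code.* For an i.i.d. pair $(U^n,V^n)$, the set

$$\{u^n:\ p(u^n|V^n)\ge2^{-n(H(U|V)+\delta)}\}$$

has at most $2^{n(H(U|V)+\delta)}$ members. By the law of large numbers, it contains $U^n$ with probability tending to one. Give each $u^n$ an independent uniform label from at least $2^{n(H(U|V)+2\delta)}$ values. By the union bound, another member of the set shares the label of $U^n$ with probability at most $2^{-n\delta}$. So $U^n$ can be recovered from its label and $V^n$ with vanishing error probability.

In this way, label the sequences $a^n$ with $\lceil2^{n(H(A|Y_1)+2\delta)}\rceil$ values and the sequences $b^n$ with $\lceil2^{n(H(B|Y_2,A)+2\delta)}\rceil$ values. Both decoders can recover $A^n$, because $A-Y_2-Y_1$ gives $H(A|Y_2)\le H(A|Y_1)$. Decoder 2 can then recover $B^n$ using $(Y_2^n,A^n)$.

Fix labelings whose overall error probability is at most the average. Define the label $f(w)$ of a word to be the pair of labels of its components. We obtain deterministic maps $\phi_1,\phi_2$ with

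$$\Pr\big[\phi_1(f(W),Y_1^n)=A^n,\ \phi_2(f(W),Y_2^n)=W\big]\to1, \tag{14}$$

and $f$ takes values in a set of size

$$N\le4\cdot2^{n(H(A|Y_1)+H(B|Y_2,A)+4\delta)}. \tag{15}$$

*Step 2: Most source sequences can use many labels.* Let $T=2^{n(H(A,B|X)-\delta)}$. Call $w=(a^n,b^n)$ *good* for $x^n$ if:

- (i) $d_1^n(x^n,a^n)\le D_1+\eta$ and $d_2^n(x^n,b^n)\le D_2+\eta$;
- (ii) $p(w|x^n)\le1/T$;
- (iii) $\Pr\big[\phi_1(f(w),Y_1^n)=a^n,\ \phi_2(f(w),Y_2^n)=w\ \big|\ X^n=x^n\big]\ge1-\eta$.

The word $W$ is good for $X^n$ with probability tending to one. For (i) and (ii), this is the law of large numbers. For (iii), the chain $W-X^n-(Y_1^n,Y_2^n)$ shows that the probability in (iii), averaged over $(X^n,W)$, is the probability in (14). Markov's inequality, applied to its complement, gives the claim.

If $x^n$ has fewer than $T/2$ good words, then by (ii), given $X^n=x^n$, the word $W$ fails to be good with probability greater than $1/2$. Hence

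$$\Pr[X^n\text{ has fewer than }T/2\text{ good words}]\le2\Pr[W\text{ is not good for }X^n]\to0. \tag{16}$$

Moreover, *distinct words that are good for the same $x^n$ have distinct labels*. Suppose that two such words $w\ne w'$ had the same label $k$. By (iii), the disjoint events $\{\phi_2(k,Y_2^n)=w\}$ and $\{\phi_2(k,Y_2^n)=w'\}$ would each have probability greater than $1/2$ given $X^n=x^n$, which is impossible.

*Step 3: Discard most labels.* Draw $M=\lfloor2^{nR}\rfloor$ labels $k_1,\dots,k_M$ independently and uniformly from the $N$ available. By (9) and (15),

$$\frac{MT}{N}\ge\frac18\,2^{n(R-F-5\delta)}=\frac18\,2^{n\delta}.$$

If $x^n$ has at least $T/2$ good words, the list misses all of their labels with probability at most

$$\Big(1-\frac{T}{2N}\Big)^M\le e^{-MT/(2N)}\to0.$$

By (16) and averaging, we can fix a list that, with probability tending to one, contains the label of a word good for $X^n$.

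On observing $x^n$, the encoder picks the first $m$ such that $k_m=f(w)$ for a good word $w$. It sends $m$ and sets $(\psi_1(x^n),\psi_2(x^n))=w$. If there is no such $m$, it sends $m=1$ and uses an arbitrary fixed word. Decoder 1 outputs $\phi_1(k_m,Y_1^n)$, and Decoder 2 outputs the second component of $\phi_2(k_m,Y_2^n)$.

By (i) and (iii), for all large $n$ and with probability at least $1-2\eta$, both outputs equal the encoder's copies and have distortions at most $D_j+\eta$. The error probabilities in (4) are therefore at most $2\eta$, and the expected distortions are at most $D_j+\eta+2\eta D_{max}$. Since $\eta$ is arbitrary, $R$ is achievable. ∎

## Appendix C: Proof of Proposition 2

Only the marginals $p(x,y_j)$ matter, so we may compose the degrading channels and assume $X-Y_K-\dots-Y_1$. Put $Y_{K+1}=X$, and let $F$ be the sum in (12). As in (9),

$$F=\sum_{j=1}^KH(\hat X_j|Y_j,\hat X_{<j})-H(\hat X_{\le K}|X). \tag{17}$$

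Expand $H(\hat X_1,Y_2,\hat X_2,\dots,\hat X_K,Y_{K+1}|Y_1)$ once beginning with $(Y_2,\dots,Y_{K+1})$ and once in the order written. In any term conditioned on $Y_j$, the Markov chain removes $Y_1,\dots,Y_{j-1}$. This gives

$$F=H(Y_2,\dots,Y_{K+1}|Y_1)-\sum_{j=1}^KH(Y_{j+1}|Y_j,\hat X_{\le j}). \tag{18}$$

For the converse, $(J,Y_1^n,\dots,Y_j^n)$ determines the outputs of the first $j$ decoders. So (13) becomes

$$
\begin{aligned}
nH(Y_2,\dots,Y_{K+1}|Y_1)&=H(J|Y_1^n)+\sum_{j=1}^KH(Y_{j+1}^n|J,Y_1^n,\dots,Y_j^n)\\
&\le nR+n\sum_{j=1}^KH(Y_{j+1,Q}|Y_{jQ},\hat X_{1Q},\dots,\hat X_{jQ}).
\end{aligned}
$$

The limit argument of Appendix A now applies, with $\Phi$ given by (18) and $K\epsilon$ in place of $2\epsilon$.

For achievability, take $R>F$ and $\delta=(R-F)/(2K+2)$. A word now has $K$ components, and component $j$ is labeled with $\lceil2^{n(H(\hat X_j|Y_j,\hat X_{<j})+2\delta)}\rceil$ values. Decoder $l$ recovers components $1,\dots,l$ in turn, because for $j\le l$,

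$$H(\hat X_j|Y_l,\hat X_{<j})=H(\hat X_j|Y_l,Y_j,\hat X_{<j})\le H(\hat X_j|Y_j,\hat X_{<j}).$$

Set $T=2^{n(H(\hat X_{\le K}|X)-\delta)}$, and impose (i) and (iii) for all $K$ decoders. Decoder $K$ recovers the whole word, so good words again have distinct labels. By (17), $MT/N\ge2^{n\delta-K-1}\to\infty$. Steps 2 and 3 are otherwise unchanged. ∎
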